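\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Hom}{Hom}
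\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title[Restricting stability conditions to fibers]{An elementary proof of the restriction theorem\\ for Bridgeland stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cheng's theorem that stability conditions restrict to the isotrivial fibers of a morphism to a variety with finite Albanese morphism. The proof consists of a trace computation on a curve and a finite sequence of cones. It applies to every slicing and to every fiber of the expected dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stability condition in the sense of Bridgeland \cite{Bri07} gives each object of a triangulated category a Harder--Narasimhan (HN) filtration. On varieties of higher dimension, such filtrations are usually obtained by transporting them from another variety. Methods for doing so exist for finite morphisms and quotients \cite{Pol07,MMS09} and for products with curves \cite{Liu21}. Together with \cite{LMPSZ}, they led to Li's theorem that every smooth complex projective variety carries a stability condition \cite{Li26}.

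Cheng \cite[Theorem~1.7]{Che25} found a further method: \emph{every} stability condition restricts to an isotrivial fiber, provided that the base has finite Albanese morphism. This paper proves that theorem directly from the axioms of a slicing, using only textbook facts about coherent sheaves.

\subsection{Main applications}

The restriction theorem was designed for the following situations. We deduce both statements in Section~\ref{sec:app}.

\begin{theorem}[\textbf{Generalized Kummer varieties}, {\cite[Theorem~1.1]{Che25}}]\label{thm:Kummer}
Let $S$ be an abelian surface, and let $K_n(S)$ be the fiber over $0$ of the summation map $S^{[n]}\to S$. Every stability condition on $S^{[n]}$ restricts to $K_n(S)$. If $S$ is isogenous to a product of elliptic curves, this produces stability conditions on $K_n(S)$.
\end{theorem}

\begin{corollary}[\textbf{Fibrations over curves}]\label{cor:curve}
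Let $X\to C$ be a surjective morphism from a smooth projective variety to a smooth projective curve of positive genus. Every stability condition on $X$ restricts to every scheme-theoretic fiber.
\end{corollary}

\begin{remark}
For products, Corollary~\ref{cor:curve} is the restriction step in the treatment of odd-dimensional Calabi--Yau manifolds in \cite[Theorem~1.4]{Che25}. For symmetric powers of an elliptic curve, it is used in \cite{Che26} to reprove Li's theorem. The remaining constructions of \cite{Che25} do not use the restriction theorem, and we do not revisit them. As bare existence statements, all of these examples are now covered by \cite{Li26}.
\end{remark}

\subsection{Restricting stability conditions}

Our main result is the following form of Cheng's theorem.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $X$ and $Y$ be smooth complex projective varieties, where $Y$ has finite Albanese morphism. Let $i\colon X_0\hookrightarrow X$ be a fiber of a morphism $f\colon X\to Y$, and assume that $\dim X_0=\dim X-\dim Y$. This holds, for instance, if $f$ is isotrivial near $X_0$. Then the formulas
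\[
\cP_0(\phi)=\{F\in\D(X_0)\mid i_*F\in\cP(\phi)\},\qquad Z_0=Z\circ[i_*]
\]
define a map $\Stab_\Lambda(X)\to\Stab_{\Lambda_0}(X_0)$, where $\Lambda_0$ is the image of $\K(X_0)$ in $\Lambda$. It sends geometric stability conditions to geometric ones.
\end{theorem}

As in \cite{Che25}, there are two steps. Both concern a single triangle $A\to i_*F\to B$ with $\Hom(A,B[k])=0$ for $k\le0$, such as the last triangle in the HN filtration of $i_*F$.

\smallskip
\textbf{Step 1} (Proposition~\ref{prop:set}). \emph{The object $A$ is supported on $X_0$.} A class in $H^1(Y,\cO_Y)$ gives a natural morphism $E\to E[1]$ for each $E\in\D(X)$. This morphism is zero for $i_*F$, and hence for $A$. Taking its trace on a curve shows that $f$ contracts every curve in the support of $A$.

\smallskip
\textbf{Step 2} (Proposition~\ref{prop:scheme}). \emph{The triangle is a pushforward from $X_0$.} Let $\cI$ be the ideal of $X_0$. Replacing $F$ by the cone of $i^*A\to F$ leaves $B$ unchanged and replaces $A$ by $\cI\otimes A[2]$. After finitely many repetitions, $A$ lies in lower cohomological degrees than $B$. An ordinary truncation on $X_0$ then separates the two.

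\begin{remark}[Earlier proofs]\label{rem:earlier}
In \cite{Che25}, Step~1 is quoted from \cite[Proposition~3.1]{LMPSZ}, which builds on \cite{FLZ22}. It depends on the invariance of stability conditions under $\Pic^0$. That invariance comes from \cite[Theorem~3.5.1]{Pol07}, whose proof needs constant families of $t$-structures and the open heart property \cite{AP06}. Step~2 in \cite{Che25} uses, in addition, Liu's stability conditions on products, a comparison of formal neighborhoods, and invariance under a general linear group.

The shortest alternative that we know in the literature keeps Step~1. For Step~2 it uses Polishchuk's inducing theorem \cite[Corollary~2.2.2]{Pol07}, or Fushimi's recent base change theorem \cite[Theorem~C]{Fus26}. This route also reaches flat fibers that are not isotrivial. Both theorems rely on the existence of $t$-structures generated by a set of objects in an unbounded derived category.

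The proof below uses none of these results. It takes place in the bounded derived categories of $X$, $X_0$ and a curve, and it constructs the restricted slicing without the central charge or the support property. The ideas it adapts are credited in Remarks~\ref{rem:credit1} and~\ref{rem:credit2}.
\end{remark}

The same two steps also control stable objects.

\begin{corollary}[Corollary~\ref{cor:stable}]
In Theorem~\ref{thm:intro}, an object $F\in\D(X_0)$ is stable if and only if $i_*F$ is stable.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:pre} fixes notation and lists the standard facts that we use. Section~\ref{sec:restrict} contains the whole proof of the restriction theorem. Section~\ref{sec:app} treats the applications.

\section{Preliminaries}\label{sec:pre}

\begin{notation}
We work over $\CC$, and varieties are irreducible. For a scheme $W$ of finite type, $\D(W)$ is the bounded derived category of coherent sheaves and $\K(W)$ is its Grothendieck group. All functors are derived, including tensor powers, and all triangles are distinguished. The symbols $\cH^k$ and $\tau^{\ge k}$ always denote the ordinary cohomology sheaves and truncations. We write $\Hom^{\le a}(A,B)=0$ if $\Hom(A,B[k])=0$ for all $k\le a$.
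\end{notation}

\subsection{Slicings and stability conditions}

The following notions are due to \cite{Bri07,KS08}.

\begin{definition}\label{def:slicing}
A \emph{slicing} of $\D(W)$ is a family $\cP=(\cP(\phi))_{\phi\in\RR}$ of strictly full additive subcategories such that:
\begin{enumerate}
\item $\cP(\phi+1)=\cP(\phi)[1]$;
\item $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$;
\item each $E\neq0$ has an \emph{HN filtration} $0=E_0\to\dots\to E_r=E$, in which the cone of $E_{j-1}\to E_j$ is a nonzero object of $\cP(\phi_j)$ and $\phi_1>\dots>\phi_r$.
\end{enumerate}
\end{definition}

Conditions (i) and (ii) together give
\begin{equation}\label{eq:orth}
\Hom^{\le0}(\cP(\phi),\cP(\psi))=0\qquad\text{for }\phi>\psi .
\end{equation}

\begin{definition}
Fix a surjection $v\colon\K(W)\to\Lambda$ onto a finitely generated abelian group, and a norm on $\Lambda\otimes\RR$. A \emph{stability condition} is a pair $(\cP,Z)$, consisting of a slicing and a homomorphism $Z\colon\K(W)\to\CC$ that factors through $v$, for which there is a constant $c>0$ with
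\begin{equation}\label{eq:stab}
Z(E)\in\RR_{>0}\,e^{\sqrt{-1}\pi\phi}\quad\text{and}\quad\|v(E)\|\le c\,|Z(E)|
\end{equation}
for all $\phi$ and all $0\ne E\in\cP(\phi)$. The inequality is the \emph{support property}. The set of these pairs is denoted by $\Stab_\Lambda(W)$.
\end{definition}

For a stability condition, $\cP(\phi)$ is abelian \cite[Lemma~5.2]{Bri07}, and its short exact sequences are the triangles with all three terms in $\cP(\phi)$. It has finite length, because $|Z|$ is additive on it and, by \eqref{eq:stab}, bounded away from zero on nonzero objects. Its simple objects are called \emph{stable}. A stability condition is \emph{geometric} if the skyscraper sheaves of closed points are stable and share one phase.

\subsection{Complexes of coherent sheaves}

Let $X$ be a smooth projective variety and $i\colon X_0\hookrightarrow X$ a closed subscheme with ideal sheaf $\cI$. Objects of $\D(X)$ are perfect, so their pullbacks and tensor products are bounded. We use the following standard facts; see \cite[Chapter~3]{Huy06}.

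\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The functor $i_*$ is right adjoint to $i^*$, commutes with $\cH^k$ and $\tau^{\ge k}$, and sends nonzero objects to nonzero objects. There is a natural isomorphism $A\otimes i_*F\simeq i_*(i^*A\otimes F)$. It identifies the unit $A\to i_*i^*A$ with $A\otimes(\cO_X\to\cO_{X_0})$, whose cone is $\cI\otimes A[1]$.
\item\label{F2} If an open set $U$ contains $\supp A$, then $\Hom(A,B)=\Hom(A|_U,B|_U)$. In particular, this group vanishes if $A$ and $B$ have disjoint supports. If $\supp A$ is a disjoint union of two closed sets, then $A$ splits accordingly as a direct sum. For a morphism $h$ from a smooth variety to $X$, one has $\supp h^*A=h^{-1}(\supp A)$.
\item\label{F3} On a smooth projective curve, every object is a direct sum of shifts of vector bundles and torsion sheaves.
\end{enumerate}

\section{Restricting stability conditions}\label{sec:restrict}

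\begin{notation}\label{not:setup}
In this section $X$ and $Y$ are smooth projective varieties, the Albanese morphism $Y\to\Alb(Y)$ is finite, and $f\colon X\to Y$ is a morphism. We fix a closed point $y\in f(X)$. Let $i\colon X_0\hookrightarrow X$ be the scheme-theoretic fiber over $y$, and let $\cI$ be its ideal sheaf.
\end{notation}

\subsection{Set-theoretic restriction}

View a class $\xi\in H^1(Y,\cO_Y)$ as a morphism $\cO_Y\to\cO_Y[1]$. It defines morphisms
\[
\xi_E\coloneqq f^*\xi\otimes\id_E\colon E\to E[1],
\]
which are natural in $E\in\D(X)$.

\begin{lemma}\label{lem:trace}
If $A\in\D(X)$ satisfies $\xi_A=0$ for all $\xi\in H^1(Y,\cO_Y)$, then $f(\supp A)$ is finite.
\end{lemma}

\begin{proof}
Otherwise $\supp A$ contains an irreducible projective curve that $f$ does not contract. Let $h\colon C\to X$ be its normalization, and put $g=f\circ h$. The composite $C\to Y\to\Alb(Y)$ is nonconstant, so $g^*\omega\neq0$ for some holomorphic $1$-form $\omega$ on $Y$. Let $\xi\in H^1(Y,\cO_Y)$ be the Dolbeault class of $\overline\omega$. Then $\eta\coloneqq g^*\xi\in H^1(C,\cO_C)$ is the class of $\overline{g^*\omega}$, which is nonzero by the Hodge decomposition on $C$.

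On the other hand, $\eta\otimes\id_{h^*A}=h^*(\xi_A)=0$. By \ref{F2}, the support of $h^*A$ is all of $C$. So by \ref{F3}, a shift of some nonzero vector bundle $V$ is a direct summand of $h^*A$. Hence $\eta\otimes\id_V=0$ in $\Ext^1(V,V)=H^1(C,\mathcal{E}nd\,V)$. Taking the trace gives $\rk(V)\,\eta=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:set}
Let $F\in\D(X_0)$, and let $A\xrightarrow{u}i_*F\to B$ be a triangle in $\D(X)$ with $\Hom^{\le0}(A,B)=0$. Then $\supp A\subset X_0$.
\end{proposition}

\begin{proof}
Let $\xi\in H^1(Y,\cO_Y)$. Since $f\circ i$ factors through a point, $i^*f^*\xi=0$. The projection formula in \ref{F1} gives $\xi_{i_*F}=0$, and naturality gives $u[1]\circ\xi_A=\xi_{i_*F}\circ u=0$. The exact sequence
\[
0=\Hom(A,B)\to\Hom(A,A[1])\to\Hom(A,i_*F[1])
\]
now shows that $\xi_A=0$.

By Lemma~\ref{lem:trace}, $A$ is supported on finitely many fibers. So $A\simeq A'\oplus A''$, where $\supp A'\subset X_0$ and $\supp A''$ is disjoint from $X_0$. In the exact sequence
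\[
\Hom(A'',B[-1])\to\Hom(A'',A)\to\Hom(A'',i_*F),
\]
the first term vanishes by hypothesis and the last by \ref{F2}. Thus the inclusion of $A''$ in $A$ is zero, and $A''=0$.
\end{proof}

\begin{remark}\label{rem:credit1}
This is an infinitesimal version of the argument of \cite{FLZ22} and \cite[Section~3]{LMPSZ}: we have replaced the group $\Pic^0(Y)$ by its Lie algebra. Lemma~\ref{lem:trace} plays the role of \cite[Lemma~3.3]{LMPSZ}. The invariance theorem for the group is replaced by one exact sequence, in the spirit of Mukai's lemma on rigid sheaves \cite{Muk87}.
\end{remark}

\subsection{Scheme-theoretic restriction}

For the rest of Section~\ref{sec:restrict} we assume that
\begin{equation}\label{eq:dim}
\dim X_0=\dim X-\dim Y.
\end{equation}
If $f$ is isotrivial near $X_0$, then all fibers over closed points near $y$ are isomorphic to $X_0$. In that case $f$ is dominant and $X_0$ has the dimension of a general fiber, so \eqref{eq:dim} holds. The assumption enters only through the next lemma.

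\begin{lemma}\label{lem:Koszul}
Let $A,B\in\D(X)$ with $\supp A\subset X_0$ and $\Hom^{\le0}(A,B)=0$. Then $\Hom^{\le0}(\cI^{\otimes m}\otimes A,B)=0$ for all $m\ge0$.
\end{lemma}

\begin{proof}
By induction it is enough to treat $m=1$. Choose $\dim Y$ functions that generate the ideal of $y$ on an open neighborhood $Y'$, and put $U=f^{-1}(Y')$. Their pullbacks cut out $X_0$ in the smooth variety $U$. By \eqref{eq:dim}, their Koszul complex resolves $\cO_{X_0}$. So $\cI|_U$ has a finite resolution by trivial vector bundles, and $(\cI\otimes A)|_U$ is a finite iterated extension of objects $A|_U[k]$ with $k\ge0$. By \ref{F2}, all the groups in question can be computed on $U$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:cones}
Let $F\in\D(X_0)$, and let
\begin{equation}\label{eq:triangle}
A\longrightarrow i_*F\xrightarrow{\ w\ }B
\end{equation}
be a triangle with $\supp A\subset X_0$ and $\Hom^{\le-1}(A,B)=0$. Put $A_m=\cI^{\otimes m}\otimes A[2m]$, $F_0=F$ and $w_0=w$. Then for all $m\ge0$ there are triangles
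\[
A_m\to i_*F_m\xrightarrow{w_m}B\quad\text{in }\D(X),\qquad
i^*A_m\to F_m\xrightarrow{\pi_m}F_{m+1}\quad\text{in }\D(X_0),
\]
such that $w_{m+1}\circ i_*\pi_m=w_m$.
\end{lemma}

\begin{proof}
Suppose that the first triangle has been constructed for some $m$. Let $i^*A_m\to F_m$ be adjoint to $A_m\to i_*F_m$, and let $\pi_m\colon F_m\to F_{m+1}$ be the map to its cone. This is the second triangle. By adjunction, $A_m\to i_*F_m$ factors as
\[
A_m\longrightarrow i_*i^*A_m\longrightarrow i_*F_m .
\]
The first arrow has cone $\cI\otimes A_m[1]=A_{m+1}[-1]$, the second has cone $i_*F_{m+1}$, and the composite has cone $B$. The octahedral axiom yields a triangle
\[
A_{m+1}[-1]\longrightarrow B\xrightarrow{\ s\ }i_*F_{m+1}\longrightarrow A_{m+1}
\qquad\text{with}\quad s\circ w_m=i_*\pi_m .
\]
Its first arrow lies in $\Hom(\cI^{\otimes(m+1)}\otimes A,B[-1-2m])$. This group is zero by Lemma~\ref{lem:Koszul}, applied to $A$ and $B[-1]$. Hence $i_*F_{m+1}\simeq B\oplus A_{m+1}$, with $s$ the inclusion of $B$. Take $w_{m+1}$ to be the projection onto $B$.
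\end{proof}

The tensor product is right exact. So if $\cH^k(A)=0$ for $k>a$, then
\begin{equation}\label{eq:degrees}
\cH^k(A_m)=0\qquad\text{for }k>a-2m .
\end{equation}

\begin{proposition}\label{prop:scheme}\leavevmode
\begin{enumerate}
\item Under the hypotheses of Lemma~\ref{lem:cones}, there is a triangle $F'\to F\to F''$ in $\D(X_0)$ whose pushforward is isomorphic to \eqref{eq:triangle}.
\item If $F,G\in\D(X_0)$ satisfy $\Hom^{\le0}(i_*F,i_*G)=0$, then $\Hom(F,G)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $N$ such that the cohomology sheaves of $B$ lie in degrees $\ge N$. By \eqref{eq:degrees}, we can choose $m$ such that those of $A_m$ lie in degrees $<N$. Then $A_m\to i_*F_m\to B$ is the ordinary truncation triangle of $i_*F_m$ at $N$. Put $F''=\tau^{\ge N}F_m$. Since $i_*$ commutes with truncation, there is an isomorphism $i_*F''\simeq B$ under which $F_m\to F''$ pushes forward to $w_m$. The composite $F=F_0\to\dots\to F_m\to F''$ therefore pushes forward to $w$. Complete it to a triangle.

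(ii) Apply Lemma~\ref{lem:cones} with $A=i_*F$ and $B=0$, so that $i_*F_m\simeq A_m$. For $m\gg0$, \eqref{eq:degrees} shows that all cohomology sheaves of $F_m$ lie in lower degrees than those of $G$. Thus $\Hom(F_m,G)=0$ for $m\gg0$. For every $m\ge0$ we have an exact sequence
\[
\Hom(F_{m+1},G)\to\Hom(F_m,G)\to\Hom(i^*A_m,G)=\Hom(A_m,i_*G),
\]
whose last term is zero by Lemma~\ref{lem:Koszul}. Descending induction gives $\Hom(F_0,G)=0$.
\end{proof}

\begin{remark}\label{rem:credit2}
That control of $\cO_{X_0}\otimes-$ allows one to restrict a $t$-structure is Polishchuk's idea \cite[Section~2]{Pol07}; see also \cite[Section~2]{AP06}, and compare part (ii) with \cite[Proposition~3.7]{Fus26}. Taking successive cones is the usual way to construct a generated $t$-structure \cite{AJS03}, where one passes to a colimit of the resulting infinite tower. Here the pushforward of each stage is known explicitly, which lets us stop at a finite stage.
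\end{remark}

We can now prove the restriction theorem.

\begin{theorem}\label{thm:main}
In the setting of Notation~\ref{not:setup}, assume \eqref{eq:dim}. For a slicing $\cP$ of $\D(X)$, put $\cP_0(\phi)=\{F\in\D(X_0)\mid i_*F\in\cP(\phi)\}$.
\begin{enumerate}
\item $\cP_0$ is a slicing of $\D(X_0)$, and $i_*$ carries HN filtrations to HN filtrations.
\item Let $\sigma=(\cP,Z)\in\Stab_\Lambda(X)$. Put $Z_0=Z\circ[i_*]$ and $v_0=v\circ[i_*]$, and let $\Lambda_0\subset\Lambda$ be the image of $v_0$. Then $\sigma_0=(\cP_0,Z_0)$ belongs to $\Stab_{\Lambda_0}(X_0)$.
\item If $i_*F$ is $\sigma$-stable, then $F$ is $\sigma_0$-stable of the same phase. In particular, if $\sigma$ is geometric, then so is $\sigma_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first axiom of Definition~\ref{def:slicing} is clear. The second follows from \eqref{eq:orth} and Proposition~\ref{prop:scheme}(ii).

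For the third, let $F\neq0$, and let $0=E_0\to\dots\to E_r=i_*F$ be an HN filtration, with phases $\phi_1>\dots>\phi_r$. We show by induction on $r$ that $F$ has an HN filtration with the same phases. If $r=1$, then $F\in\cP_0(\phi_1)$. If $r>1$, consider the triangle
\[
E_{r-1}\to i_*F\to B,\qquad 0\neq B\in\cP(\phi_r).
\]
By \eqref{eq:orth}, we have $\Hom^{\le0}(E_{r-1},B)=0$. Proposition~\ref{prop:set} shows that $E_{r-1}$ is supported on $X_0$. Proposition~\ref{prop:scheme}(i) then gives a triangle $F'\to F\to F''$ with $i_*F'\simeq E_{r-1}$ and $i_*F''\simeq B$. Thus $0\neq F''\in\cP_0(\phi_r)$, and by induction $F'$ has an HN filtration with phases $\phi_1,\dots,\phi_{r-1}$. Appending $F'\to F$ to it gives the required filtration. The last assertion follows from the definition of $\cP_0$, as $i_*$ kills no nonzero object.

(ii) Give $\Lambda_0\otimes\RR$ the norm induced from $\Lambda\otimes\RR$. If $0\neq F\in\cP_0(\phi)$, then $0\neq i_*F\in\cP(\phi)$, and \eqref{eq:stab} for $F$ is exactly \eqref{eq:stab} for $i_*F$. Moreover, $Z_0$ factors through $v_0$ because $Z$ factors through $v$.

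(iii) A short exact sequence in $\cP_0(\phi)$ with nonzero terms pushes forward to such a sequence in $\cP(\phi)$. This proves the first claim. The second follows because $i_*\cO_x=\cO_x$ for every closed point $x\in X_0$.
\end{proof}

\subsection{Pushforward of stable objects}

The converse of Theorem~\ref{thm:main}(iii) also holds. Related statements are \cite[Corollary~1.8]{Che25}, for Liu's stability conditions on a product, and \cite[Proposition~2.18]{DV26}, for complexes supported set-theoretically on a fiber.

\begin{corollary}\label{cor:stable}
In Theorem~\ref{thm:main}, an object $F\in\D(X_0)$ is $\sigma_0$-stable if and only if $i_*F$ is $\sigma$-stable.
\end{corollary}

\begin{proof}
Let $F$ be $\sigma_0$-stable of phase $\phi$. In the finite length category $\cP(\phi)$, choose a simple subobject $T\subset i_*F$. Let $A\supset T$ be maximal among the subobjects of $i_*F$ whose composition factors are all isomorphic to $T$. By maximality, $\Hom(T,i_*F/A)=0$. Hence $\Hom^{\le0}(A,i_*F/A)=0$, and $\supp A\subset X_0$ by Proposition~\ref{prop:set}.

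Let $x\in\supp T$, and let $d$ be maximal with $\cH^d(T)_x\neq0$. There is a triangle $A'\to A\to T$ in which $A'$ is zero or an iterated extension of copies of $T$. Then $\cH^{d+1}(A')_x=0$, so $\cH^d(A)_x$ surjects onto $\cH^d(T)_x$. Thus $\supp T\subset\supp A\subset X_0$.

Since $\Hom^{\le-1}$ vanishes between objects of $\cP(\phi)$, Proposition~\ref{prop:scheme}(i) applies to $T\to i_*F\to i_*F/T$. It gives a short exact sequence $0\to F'\to F\to F''\to0$ in $\cP_0(\phi)$ with $i_*F'\simeq T\ne0$. As $F$ is stable, $F''=0$. So $i_*F\simeq T$ is stable.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Generalized Kummer varieties}

We follow the deduction in \cite[Section~5.1]{Che25}. The existence statement needs a stability condition on $S^{[n]}$, which comes from three known results. None of them was used in Section~\ref{sec:restrict}.
\begin{enumerate}[label=\textup{(\alph*)}]
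\item For elliptic curves $C_1$ and $C_2$, the variety $(C_1\times C_2)^n$ has a stability condition that is invariant under translations and under the permutation action of $\fS_n$; see \cite{Liu21} and \cite[Theorem~4.5 and Corollary~1.2]{LMPSZ}.
\item If a finite group $\Gamma$ acts on a smooth projective variety $W$, then a $\Gamma$-invariant stability condition on $\D(W)$ induces a stability condition on $\D([W/\Gamma])$; see \cite[Proposition~2.2.3]{Pol07} and \cite[Theorem~1.1]{MMS09}.
\item For a smooth projective surface $S$, there is an equivalence $\D([S^n/\fS_n])\simeq\D(S^{[n]})$; see \cite{BKR01,Hai01}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:Kummer}]
Translation by $a\in S$ identifies the fibers of $S^{[n]}\to S$ over $0$ and over $na$. Hence all fibers are isomorphic, \eqref{eq:dim} holds, and Theorem~\ref{thm:main} gives the first statement.

Now let $S=(C_1\times C_2)/G$ for a finite group $G$ of translations. Put $W=(C_1\times C_2)^n$ and $\Gamma=G^n\rtimes\fS_n$, so that $[W/\Gamma]\simeq[S^n/\fS_n]$. By (a), (b) and (c), there is a stability condition on $S^{[n]}$, and we restrict it to $K_n(S)$.
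\end{proof}

\subsection{Fibrations over curves}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
A curve of positive genus embeds in its Albanese variety. Every fiber of $X\to C$ is a divisor, so \eqref{eq:dim} holds and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
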